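# OCCUPATION FIELDS AND TRACES OF BROWNIAN LOOP SOUPS IN TWO AND THREE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

The trace of a Brownian loop soup is the union of its loops, and its occupation field records, after renormalization, the time that they spend in each region. It is shown that, in dimensions two and three and at every intensity $\alpha>0$, the field determines no part of the trace that carries time: if two soups are sampled independently given the field, then the loops of each spend zero time in the trace of the other. The loss of information is quantified by Hausdorff measure. In three dimensions, a set constructed from the field must have dimension strictly greater than two if the loops are to spend time in it. In the plane, the threshold occurs at the measure function $r^2(\ln r^{-1})^{1/(1+\alpha)}$, and the exponent is proved to be sharp.

**1. Introduction.** The Brownian loop soup of Lawler and Werner [9] is a Poisson collection of Brownian loops in a domain of $\mathbb R^d$; see [10, 20] for introductions. When $d\in\{2,3\}$, the total occupation measure of the loops can be centred to give a random distribution $\Phi$, the occupation field. At intensity $\alpha=1/2$ this is a multiple of the Wick square of the Gaussian free field [10]. In the same dimensions loops intersect and form clusters, and it is natural to ask whether the trace of the soup, or equivalently its collection of clusters, can be reconstructed from $\Phi$. We will show that this fails in both dimensions, at every intensity, and in a strong sense. If two soups are conditionally independent given $\Phi$, then the loops of either spend no time in the trace of the other (see Corollary 7.2).

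Whether the clusters are a function of the field was asked, for $\alpha=1/2$ and $d=2,3$, by Werner ([18], Open question B). One reason to expect a positive answer is that it holds on cable graphs. Another comes from the rewiring dynamics [12, 17], in which loops are split at double points and merged at intersections. These moves preserve both the field and the trace, and it was conjectured that the field identifies the communication classes. Lehmkuehler, Qian and Werner [12], building on [14], disproved this for $d=2$ and $\alpha=1/2$. They used conformal invariance and a parity argument to find exceptional points, on the outer boundaries of clusters, that belong to the trace with conditional probability $1/2$. Related parity phenomena at $\alpha=1/2$ are studied in [19]. The loops spend no time at these exceptional points, so the bulk of the trace might still have been determined. To our knowledge, the three-dimensional case and all other intensities have remained open. As in [12], a cluster here is a union of Brownian loops. We do not decide whether $\Phi$ determines the closures of the clusters, or the larger three-dimensional clusters that Cai and Ding obtain as scaling limits [2].

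Our result follows from an estimate of how closely the loops can be located. Suppose that $K$ is a set constructed from $\Phi$. When $d=3$, the loops spend no time in $K$ if its Hausdorff dimension is less than $2+c(\alpha)$, where $c(\alpha)>0$ and $c(\alpha)\to1$ as $\alpha\to\infty$. When $d=2$, they spend no time in $K$ if it has $\sigma$-finite Hausdorff measure for the function

$$r^2(\ln r^{-1})^{\beta},\qquad \beta>\frac1{1+\alpha}$$

(see Theorem 7.1). The trace itself satisfies these conditions, by [4, 16]. The planar exponent cannot be lowered: for each $\beta<1/(1+\alpha)$, we construct from $\Phi$ a set of zero measure in which the loops spend all their time (see Theorem 8.1). For comparison, when $\alpha\le1/2$ the logarithmic exponent that governs the size of whole clusters is $1-\alpha$ [7, 8]. We do not identify the optimal exponent in three dimensions.

The proof is a mass transport argument. A typical point of a large loop is enclosed, in time, by double points at arbitrarily small scales. Splitting the loop at one of them moves the point onto a small loop, and does not change $\Phi$. We weight these moves so that no configuration is produced too often. It follows that, wherever the field predicts time spent by large loops, it predicts far more time spent by small ones (see Proposition 3.2). There is only a limited amount of the latter in any small cube, so the prediction for the large loops must be spread out. In the plane, the gain is governed by a squared Bessel process of dimension $2\alpha+4$, which accounts for the exponent.

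The only property of $\Phi$ used for Theorem 7.1 is its invariance under splitting. Hence no enrichment of the field by further invariants, such as the closed clusters, can repair the conjecture: neither the trace nor the communication class can be encoded by a random variable (see Corollary 7.3).

Section 2 collects notation and an identity for splitting loops, and Section 3 contains the transport inequality. Its weights are estimated in Section 4 for $d=3$ and, after a study of circle averages in Section 5, in Section 6 for $d=2$. The results about the trace are deduced in Section 7, and sharpness in the plane is proved in Section 8.

## 2. Notation and background.

2.1. *Loop soups and occupation fields.* Fix $d\in\{2,3\}$, $\alpha>0$ and a bounded domain $D\subseteq\mathbb R^d$. Let $p_t$ be the heat kernel of standard Brownian motion, and let $p^D_t$ and $G_D$ be the heat kernel and Green function of the motion killed on leaving $D$. Write $P^t_{x,y}$ for the Brownian bridge measure from $x$ to $y$ of duration $t$ and total mass $p_t(x-y)$. Constants $C$ may depend on any parameter that has been fixed.

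A rooted loop $\gamma$ has a duration $T(\gamma)$ and is extended periodically to $\mathbb R$. Its occupation measure over one period is $\ell_\gamma$, and $\theta_u\gamma:=\gamma(u+\cdot)$. Set

$$\nu_x:=\int_0^\infty P^t_{x,x}\,dt,\qquad \nu:=\int_{\mathbb R^d}\nu_x\,dx,\qquad \mu:=T^{-1}\nu,$$

so that $\int\mu(d\gamma)\int_0^{T(\gamma)}F(\theta_u\gamma)\,du=\int F\,d\nu$. A subscript $D$ denotes restriction to loops contained in $D$. The soup $\mathcal L$, with law $\mathbf P$, is the Poisson process of unrooted loops with intensity $\alpha\mu_D$. Its trace $\Gamma(\mathcal L)$ is the union of the ranges of its loops. For $\tau>0$, define the finite measure

$$m_\tau=m_\tau(\mathcal L):=\sum_{\gamma\in\mathcal L:\,T(\gamma)\ge\tau}\ell_\gamma .$$

We use the standard formulas [10]

$$\mathbf Em_\tau(dx)=\alpha\Big(\int_\tau^\infty p^D_t(x,x)\,dt\Big)dx,\tag{2.1}$$

$$\int\ell_\gamma(f)^k\mu_D(d\gamma)=(k-1)!\operatorname{tr}(G_Df)^k,\qquad k\ge2,\tag{2.2}$$

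where $f$ is bounded and the trace is the integral of $\prod_{i=1}^kG_D(x_i,x_{i+1})f(x_i)$, with $x_{k+1}=x_1$.

Since $\iint G_D^2<\infty$, the martingale $m_{2^{-n}}-\mathbf Em_{2^{-n}}$ is $L^2$-bounded in the Sobolev space $H^{-2}(\mathbb R^d)$. Its almost sure limit is the occupation field $\Phi$. For smooth $f$ and $k\geq2$, the $k$th cumulant of $\Phi(f)$ is $\alpha$ times (2.2).

Suppose that $a,b>0$, $a+b<T(\gamma)$ and $\gamma(-a)=\gamma(b)$. To *split* $\gamma$ at $(a,b)$ is to replace it by two loops: $\gamma^{\rm in}:=\gamma|_{[-a,b]}$, still rooted at time $0$, and $\gamma^{\rm out}:=\gamma|_{[b,T(\gamma)-a]}$. We write $\ell^{a,b}$ for the occupation measure of $\gamma^{\rm in}$.

DEFINITION 2.1. An event $E$ is invariant if there is a set $\Omega_0$ of configurations, with $\mathbf P(\Omega_0)=1$, such that $\mathbf 1_E(\omega)=\mathbf 1_E(\omega')$ whenever $\omega,\omega'\in\Omega_0$ and $\omega'$ is obtained by splitting one loop of $\omega$. The $\sigma$-field of invariant events is denoted by $\mathcal I$.

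A split leaves $m_\tau$ unchanged for all small $\tau$, so $\Phi$ is $\mathcal I$-measurable. The same is true of every random variable that depends only on the trace.

2.2. *Intersection local times.* Fix a smooth radial probability density $q$ supported in the unit ball, and put $q_\varepsilon:=\varepsilon^{-d}q(\cdot/\varepsilon)$. For two measures, define

$$\langle m,m'\rangle:=\liminf_{\varepsilon\to0}\iint q_\varepsilon(x-y)\,m(dx)m'(dy).$$

This is superadditive in $m'$. For continuous paths $w,w'$ on compact intervals, the intersection local time is the weak limit of $q_\varepsilon(w(s)-w'(t))\,ds\,dt$, taken to be zero if there is no limit. It is carried by $\{w(s)=w'(t)\}$.

We need the following classical fact ([6]; see also [3], Chapter 2). For independent Brownian motions in dimension two or three, on bounded time intervals, this limit exists almost surely. Moreover, the total masses of the approximating measures are bounded in $L^2$, uniformly in $\varepsilon$ and in the starting points.

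Given $I=[u,v]\subset(0,\infty)$, let $J^I_\gamma(da,db)$ be the intersection local time of $a\mapsto\gamma(-a)$ and $b\mapsto\gamma(b)$ on $I^2$. The next lemma is the form in which we use the rewiring property of [17]; a discrete counterpart appears in [11].

LEMMA 2.2. *If $F$ is a nonnegative measurable function of a rooted loop and an unrooted loop, then*

$$\int_{\{T\ge4v\}}\nu(d\gamma)\int J^I_\gamma(da,db)\,F(\gamma^{\rm in},\gamma^{\rm out})\le\iint\nu(d\gamma_1)\mu(d\gamma_2)\,\langle\ell_{\gamma_1},\ell_{\gamma_2}\rangle F(\gamma_1,\gamma_2).$$

PROOF. We compare both sides with the measure

$$\Lambda:=\nu(d\gamma_1)\,\mathbf 1_{\{0<b<T(\gamma_1)\}}\,db\,\nu_{\gamma_1(b)}(d\gamma_2).$$

Cutting $\gamma_1$ at time $b$ identifies $\Lambda$ with $dx\,dz\,da\,db\,dt\,P^b_{x,z}\otimes P^t_{z,z}\otimes P^a_{z,x}$.

Under $\nu(d\gamma)\,q_\varepsilon(\gamma(b)-\gamma(-a))\,da\,db$, restricted to $T\ge4v$ and $(a,b)\in I^2$, the three pieces of $\gamma$ are distributed according to

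$$dx\,dz\,dz'\,da\,db\,dt\;q_\varepsilon(z-z')\,P^b_{x,z}\otimes P^t_{z,z'}\otimes P^a_{z',x},$$

where $t=T-a-b\ge2v$. Test against a bounded continuous function of $(\gamma,a,b)$ that vanishes for large $|\gamma(0)|$ or $T$, and let $\varepsilon\to0$. Under $P^T_{x,x}$, the path $\gamma|_{[-v,v]}$ has density at most $p_{2v}(0)$ with respect to two-sided Brownian motion. The fact recalled above therefore gives convergence and uniform integrability. Bridge measures are continuous in their endpoints, so we conclude that the image of $\nu(d\gamma)J^I_\gamma(da,db)$ under $(\gamma,a,b)\mapsto(\gamma^{\rm in},b,\gamma^{\rm out})$ is a restriction of $\Lambda$. Thus the left-hand side is at most $\int F\,d\Lambda$.

Under $\nu(d\gamma_1)\mu(d\gamma_2)\,q_\varepsilon(\gamma_1(b)-\gamma_2(s))\,db\,ds$, the triple $(\gamma_1,b,\theta_s\gamma_2)$ is distributed according to

$$\nu(d\gamma_1)\,db\int q_\varepsilon(\gamma_1(b)-z)\,\nu_z(\cdot)\,dz.$$

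Test against bounded continuous functions supported on loops in a bounded region, with durations in a compact subset of $(0,\infty)$. Each half of a bridge has bounded density with respect to Brownian motion, so we can again let $\varepsilon\to0$. The limit is $\Lambda$, and the intersection local time of $\gamma_1,\gamma_2$ has total mass $\langle\ell_{\gamma_1},\ell_{\gamma_2}\rangle$. Hence the right-hand side equals $\int F\,d\Lambda$. $\square$

2.3. *The soup seen from a typical point.* Let $\Pi:=\alpha\nu_D\otimes\mathbf P$. Mecke's formula for Poisson processes gives

$$\mathbf E\sum_{\gamma\in\mathcal L}\int_0^{T(\gamma)}F(\theta_u\gamma,\mathcal L\setminus\{\gamma\})\,du=\int F\,d\Pi.\tag{2.3}$$

Near the root, $\Pi$ can be replaced by a simpler model. Let $U:=\mathbb R^3$ if $d=3$, and let $U$ be the unit disc if $d=2$. Under $\mathbf P^*$, let $B$ be a two-sided Brownian motion with $B_0=0$, and let $\mathcal L^*$ be an independent soup of intensity $\alpha$ in $U$. Write $\ell_B$ for the occupation measure of $B$, with each half stopped on leaving $U$. We say that two pairs, each consisting of a path and a collection of loops, *agree locally* if the following hold:

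- the paths coincide near time $0$;
- their occupation measures coincide in some neighbourhood of the origin;
- the same loops meet that neighbourhood.

LEMMA 2.3. *Under $\Pi$, given $\gamma(0)=x$ and $T(\gamma)=T$, the pair $(\gamma-x,\mathcal L-x)$ can be coupled to agree locally with a pair whose law is absolutely continuous with respect to $\mathbf P^*$.*

PROOF. Extend $(\gamma(t)-x)_{|t|\le T/4}$ by independent Brownian increments. The resulting law is absolutely continuous with respect to that of $B$. Points are polar, and Brownian motion is transient when $d=3$, so the parts of the occupation measures that are not shared stay away from the origin.

Couple the soups so that they have the same loops inside a small ball about the origin. Only finitely many other loops meet the concentric ball of half the radius, and none of them visits the origin. $\square$

The first limit in the proof of Lemma 2.2 also gives the following description.

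(P) Under $\mathbf P^*(dB)J^I_B(da,db)$, the pair $(a,b)$ has density $p_{a+b}(0)$ on $I^2$. Given $(a,b)$, the path $B|_{[-a,b]}$ is a Brownian loop of duration $a+b$ through the origin. The remainder of $B$ consists of two independent Brownian motions started from $B_b$.

**3. Transport of mass to small loops.** In this section we compare the time spent by large and small loops, as seen by an invariant observer. Fix $\lambda>8$, and set

$$\tau_j:=\lambda^{-j},\qquad r_j:=\tau_j^{1/2},\qquad I_j:=[\tau_{j+1},\tau_j/2],\qquad A_j:=\{(\gamma,\mathcal L):T(\gamma)\ge2\tau_j\}.$$

Write $J_j:=J^{I_j}_\gamma$ and

$$Z_j(\gamma,\mathcal L):=T(\gamma)^{2-d/2}+\langle\ell_\gamma,m_{\tau_j}(\mathcal L)\rangle .$$

On $A_j$, define a kernel by

$$R_jF(\gamma,\mathcal L):=\alpha\int J_j(da,db)\,\frac F{Z_j}(\gamma^{\rm in},\mathcal L\cup\{\gamma^{\rm out}\}).$$

In this integral $2\tau_{j+1}\le T(\gamma^{\rm in})\le\tau_j\le T(\gamma^{\rm out})$. Consequently, the total weight $w_j:=R_j1$ is given by

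$$w_j=\alpha\int\frac{J_j(da,db)}{z_j(a,b)},\qquad z_j(a,b):=(a+b)^{2-d/2}+\langle\ell^{a,b},\,\ell_\gamma+m_{\tau_j}(\mathcal L)-\ell^{a,b}\rangle,\tag{3.1}$$

and is finite. The purpose of dividing by $Z_j$ is to account for all the ways of undoing a split.

LEMMA 3.1. *For nonnegative measurable $F$,*

$$\int_{A_j}R_jF\,d\Pi\le\int_{A_{j+1}\setminus A_j}F\,d\Pi .$$

PROOF. Apply Lemma 2.2, retaining the bounds on the durations and the requirement that both loops lie in $D$. The left-hand side is then at most

$$\int_{A_{j+1}\setminus A_j}\Pi(d\gamma_1,d\mathcal L)\int_{\{T\ge\tau_j\}}\alpha\mu_D(d\gamma_2)\,\langle\ell_{\gamma_1},\ell_{\gamma_2}\rangle\frac F{Z_j}(\gamma_1,\mathcal L\cup\{\gamma_2\}).$$

By Mecke's formula this equals

$$\int_{A_{j+1}\setminus A_j}\frac F{Z_j}(\gamma_1,\mathcal L)\sum_{\gamma_2\in\mathcal L:\,T(\gamma_2)\ge\tau_j}\langle\ell_{\gamma_1},\ell_{\gamma_2}\rangle\,\Pi(d\gamma_1,d\mathcal L).$$

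The sum is at most $Z_j$, by superadditivity. $\square$

A split at one scale does not alter the weights at smaller scales, and so the gains multiply. On $A_k$, set $W_{k,n}:=\prod_{j=k}^{n-1}(1+w_j)$.

PROPOSITION 3.2. *Let $E\in\mathcal I$, let $Q\subseteq\mathbb R^d$ be Borel, and put $g(\gamma,\mathcal L):=\mathbf 1_Q(\gamma(0))\mathbf 1_E(\mathcal L\cup\{\gamma\})$. For $k\le n$,*

$$\int_{A_k}W_{k,n}\,g\,d\Pi\le\mathbf E[\mathbf 1_E\,m_{2\tau_n}(Q)].$$

PROOF. Consider a split that contributes to $R_j$, and let $i>j$. By (3.1), $w_i$ depends only on $\gamma|_{[-\tau_i/2,\tau_i/2]}$ and on $\ell_\gamma+m_{\tau_i}(\mathcal L)$. The first is unchanged by the split, because $a,b\ge\tau_{j+1}\ge\tau_i$. The second is unchanged because $T(\gamma^{\rm out})\ge\tau_i$. Thus $W_{j+1,n}$ is unchanged.

Let $\Omega_0$ be as in Definition 2.1. By (2.3), the set $\mathcal N:=\{\mathcal L\cup\{\gamma\}\notin\Omega_0\}$ is $\Pi$-null. Lemma 3.1 then shows that $R_j\mathbf 1_{\mathcal N}=0$ almost everywhere on $A_j$. It follows that $R_j(W_{j+1,n}g)=w_jW_{j+1,n}g$ almost everywhere on $A_j$. Using Lemma 3.1 again,

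$$\int_{A_j}W_{j,n}g\,d\Pi=\int_{A_j}\big(W_{j+1,n}g+R_j(W_{j+1,n}g)\big)d\Pi\le\int_{A_{j+1}}W_{j+1,n}g\,d\Pi .$$

Iterate from $j=k$ to $n-1$, and evaluate $\int_{A_n}g\,d\Pi$ by (2.3). $\square$

It remains to find how fast $W_{k,n}$ grows. Define $w_j$ under $\mathbf P^*$ by (3.1), with $(B,\mathcal L^*)$ in place of $(\gamma,\mathcal L)$; if $B$ leaves $U$ during $[-\tau_j/2,\tau_j/2]$, set $w_j:=0$. Pairs that agree locally have the same $w_j$ for all large $j$. By Lemma 2.3, we can therefore calculate growth rates under $\mathbf P^*$. We will use the notation

$$\xi_j:=\int\frac{J_j(da,db)}{a+b}.$$

**4. Growth of the weights: three dimensions.** When $d=3$, scale invariance yields exponential growth. Define

$$\kappa(\alpha,\lambda):=\mathbf E^*\ln(1+w_0),\qquad c(\alpha):=\sup_{\lambda>8}\frac{2\kappa(\alpha,\lambda)}{\ln\lambda}.$$

PROPOSITION 4.1. *Let $d=3$. For each $k$, we have $n^{-1}\ln W_{k,n}\to\kappa(\alpha,\lambda)$, $\Pi$-a.e. on $A_k$. Furthermore, $c(\alpha)>0$ for every $\alpha$, and $\liminf_{\alpha\to\infty}c(\alpha)\ge1$.*

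PROOF. Brownian scaling acts as a mixing transformation on $B$ and on $\mathcal L^*$, and hence on the pair. Both $J_j$ and $z_j$ scale as the square root of time, so $(w_j)$ is stationary and ergodic. The first claim follows from the ergodic theorem.

Put $y(a,b):=(a+b)^{1/2}+\langle\ell^{a,b},\ell_B-\ell^{a,b}\rangle$. The Green function $G$ of $\mathbb R^3$ is superharmonic, so $q_\varepsilon*G\le G$. By (P) and Fatou's lemma, the conditional mean of the second term of $y$, given $B|_{[-a,b]}$, is at most $2\int G(B_b,x)\ell^{a,b}(dx)$. This has finite expectation. Hence $y<\infty$, $J_0$-a.e., almost surely.

Let $C_0:=\int_1^\infty p_t(0)\,dt$. Fatou's lemma and (2.1) give

$$\mathbf E^*[z_0(a,b)\mid B]\le y(a,b)+\alpha C_0(a+b).$$

The functional $z\mapsto\ln(1+\alpha\int z^{-1}dJ_0)$ is decreasing, and it is convex because sums of log-convex functions are log-convex. Therefore

$$\kappa(\alpha,\lambda)\ge\mathbf E^*\ln\Big(1+\int\frac{J_0(da,db)}{\alpha^{-1}y(a,b)+C_0(a+b)}\Big).$$

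By (P), $J_0\neq0$ with positive probability, so the right-hand side is positive. As $\alpha\to\infty$, it increases to $\mathbf E^*\ln(1+\xi_0/C_0)$.

For $L>1$, let $\zeta_L:=\int(a+b)^{-1}J_B^{[1,L]}(da,db)$. If $\lambda\ge2L$, then scaling shows that $\xi_0$ stochastically dominates $\lambda^{1/2}\zeta_L$. Letting $\lambda\to\infty$, we obtain

$$\liminf_{\alpha\to\infty}c(\alpha)\ge\mathbf P^*(\zeta_L>0).$$

The events $\{J_B^{[2^i,2^{i+1}]}\ne0\}$ have positive probability and form a stationary ergodic sequence. Thus $\mathbf P^*(\zeta_L>0)\to1$ as $L\to\infty$. $\square$

**5. Circle averages of the planar field.** In the plane, $z_j$ is large, and we will estimate it by an average of the field around the root. That planar soups resemble one-dimensional soups in the logarithmic radial coordinate is an idea we take from Jego, Lupu and Qian [7]. For the averages that we need, the comparison can be made exact.

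Let $d=2$, and let $\Phi^*$ be the occupation field of $\mathcal L^*$. Fix a smooth probability density $\chi$ supported in $(0,1)$, and define a probability density on the plane by

$$f_\rho(x):=\frac{\chi(\ln|x|^{-1}-\rho)}{2\pi|x|^2}.$$

The heights without and with the marked path are

$$H^0_\rho:=2\pi\Phi^*(f_\rho)+2\alpha\rho,\qquad H_\rho:=H^0_\rho+2\pi\ell_B(f_\rho).$$

We only use $\rho$ in a fixed countable subset of $[1,\infty)$.

LEMMA 5.1. *On an extension of the probability space, there are squared Bessel processes $X^0$ and $X$, started from zero and of dimensions $2\alpha$ and $2\alpha+4$, such that, for every $p\ge1$,*

$$\mathbf E^*\sup_{s\in[\rho,\rho+1]}\big(|H^0_\rho-X^0_s|^p+|H_\rho-X_s|^p\big)\le C_p\,\rho^{p/2}.$$

PROOF. The Green function of the disc has the expansion

$$G_U(e^{-s+i\varphi},e^{-s'+i\varphi'})=\frac1{2\pi}\sum_{l\in\mathbb Z}g_l(s,s')e^{il(\varphi-\varphi')},$$

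where $g_0(s,s')=2(s\wedge s')$ and, for $l\neq0$,

$$g_l(s,s')=|l|^{-1}\big(e^{-|l||s-s'|}-e^{-|l|(s+s')}\big).$$

Here $g_l$ is the Green function of Brownian motion on $(0,\infty)$, killed at zero and at rate $l^2/2$. If $f(x)=|x|^{-2}F(\ln|x|^{-1})$, then integrating out the angles gives

$$\operatorname{tr}(G_Uf)^k=\sum_l\operatorname{tr}(g_lF)^k.$$

By (2.2), on such test functions $\Phi^*$ has the same cumulants as the sum of the centred occupation fields of independent one-dimensional soups with Green functions $g_l$. The cumulants are $O(k!\,C^k)$, so the laws agree, and we may realize the two fields together.

The uncentred field for $l=0$ is a squared Bessel process $X^0$ of dimension $2\alpha$ [13], with mean $2\alpha s$. For $F=\chi(\cdot-\rho)$, $l\ne0$ and $k\geq 2$, the bounds $g_l\le|l|^{-1}$ and $\int g_l(s,s')ds'\le2l^{-2}$ give $\operatorname{tr}(g_lF)^k\le C^k|l|^{-3}$. Hence

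$$H^0_\rho-\int\chi(s-\rho)X^0_s\,ds$$

has all its moments bounded uniformly in $\rho$.

By the skew-product decomposition and the Ray–Knight theorem ([15], Chapters V and XI), each half of $B$ contributes $\int\chi(s-\rho)X'_s\,ds$ to $2\pi\ell_B(f_\rho)$, where $X'$ is a squared Bessel process of dimension two started from zero. Let $X$ be the sum of $X^0$ and these two independent processes. Finally, by the Burkholder–Davis–Gundy inequality, the oscillations of $X^0$ and $X$ on $[\rho,\rho+1]$ have $p$th moments $O(\rho^{p/2})$. $\square$

We record two standard properties of $X$. The process $Y_u:=e^{-u}X_{e^u}$ is stationary and mixing. Its marginal law is chi-squared with $2\alpha+4$ degrees of freedom, so $\mathbf E^*Y_0^{-1}=1/(2\alpha+2)$. Also, $X$ dominates the squared norm of a four-dimensional Brownian motion. The ergodic theorem and the Dvoretzky–Erdős test therefore give, almost surely and for every $\delta>0$,

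$$\frac1{\ln t}\int_1^t\frac{ds}{X_s}\to\frac1{2\alpha+2},\qquad\frac{X_t}{t^{1-\delta}}\to\infty.\tag{5.1}$$

**6. Growth of the weights: two dimensions.** We now show that $W_{k,n}$ grows at least as a power of $n$ when $d=2$. Put $\rho_j:=\ln r_j^{-1}=\frac j2\ln\lambda$. In this dimension $(\xi_j)$ is stationary and ergodic and, by (P),

$$2\pi\mathbf E^*\xi_0=\int_{I_0^2}\frac{da\,db}{(a+b)^2}=\ln\frac{(\lambda+2)^2}{8\lambda}\ge\ln\frac\lambda8 .\tag{6.1}$$

Call $(a,b)\in I_j^2$ *bad* if $B|_{[-a,b]}$ stays in the disc of radius $1/2$ and

$$\frac{2\pi z_j(a,b)}{a+b}>H_{\rho_j}+\rho_j^{3/4}.$$

Let $\xi'_j$ be the contribution of the bad pairs to $\xi_j$.

LEMMA 6.1. *For $j\ge1$, we have $\mathbf E^*\xi_j'\le Cj^{-1/2}$.*

PROOF. Drop the index $j$ from $\tau,r,\rho$. Since $\mathbf E^*\xi_j$ is finite and independent of $j$, it suffices to show that, under the law described in (P), a given pair $(a,b)$ is bad with probability at most $C\rho^{-1/2}$.

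Condition on $B|_{[-a,b]}$, and suppose that it stays in the disc of radius $1/2$. Then $\ell_B=\ell^{a,b}+\ell'$, where $\ell'$ is the occupation measure of two independent Brownian motions started from $x_0:=B_b$ and stopped on leaving $U$. For $\varepsilon<r/4$, set

$$\eta:=(a+b)^{-1}q_\varepsilon*\ell^{a,b},\qquad h:=\eta-f_\rho,$$

and note that $\int h=0$. Let $\Phi^*_<$ be the centred field of the loops of duration less than $\tau$. By (2.1), the mean density of $m_\tau(\mathcal L^*)$ is at most $\alpha\rho/\pi+C$. Since $\ell_B\ge\ell'$, we obtain

$$\frac{z_j(a,b)}{a+b}-\frac{H_\rho}{2\pi}\le C+\liminf_{\varepsilon\to0}\Delta_\varepsilon,\qquad\Delta_\varepsilon:=\ell'(h)+\Phi^*(h)-\Phi^*_<(\eta).$$

The conditional second moments of the three terms of $\Delta_\varepsilon$ are bounded, respectively, by

$$8\iint G_U(x_0,x)G_U(x,y)h(x)h(y)\,dx\,dy,\qquad\alpha\iint G_U(x,y)^2h(x)h(y)\,dx\,dy,$$

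$$\alpha\iint\Big(\int_0^\tau p_t(x-y)\,dt\Big)^2\eta(x)\eta(y)\,dx\,dy .$$

Let $L(x,y):=1+|\ln(|x-y|/r)|$. In the disc of radius $3/4$, both $|G_U(x,y)-\rho/\pi|$ and $\int_0^\tau p_t(x-y)\,dt$ are at most $CL(x,y)$. Expand $G_U$ about $\rho/\pi$. The terms of order $\rho^2$ vanish because $\int h=0$, so the sum of the three bounds is at most

$$C\rho\iint\big(L(x_0,x)^2+L(x,y)^2\big)(\eta+f_\rho)(x)\,(\eta+f_\rho)(y)\,dx\,dy.$$

The expectation of this double integral is bounded uniformly in $j$, $(a,b)$ and $\varepsilon$. To see this, rescale space by $r^{-1}$. Then $f_\rho$ becomes the fixed bounded, compactly supported density $f_0$, and the loop has duration $T\in[2/\lambda,1]$. An increment $N$ of the loop over a time $t$ is centred Gaussian, with variance $\sigma^2=t(T-t)/T$ in each coordinate. It satisfies

$$\mathbf E^*\ln^2|N+x|\le C(1+\ln^2\sigma)\qquad\text{for }|x|\le2,$$

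and the right-hand side is integrable in $t$.

Thus the second moment of $\Delta_\varepsilon$, on the event that the loop stays in the disc of radius $1/2$, is at most $C\rho$. Fatou's lemma and Chebyshev's inequality bound the required probability by $C\rho/\rho^{3/2}$. $\square$

PROPOSITION 6.2. *Let $d=2$. For each $k$, we have $\Pi$-a.e. on $A_k$ that*

$$\liminf_{n\to\infty}\frac{\ln W_{k,n}}{\ln n}\ge\frac\alpha{1+\alpha}\cdot\frac{\ln(\lambda/8)}{\ln\lambda}.$$

PROOF. We work under $\mathbf P^*$ and fix $\delta>0$. By Lemma 5.1 and the Borel–Cantelli lemma, eventually $H_{\rho_j}+\rho_j^{3/4}\le X_{\rho_j}+\delta\rho_j$. Eventually $B$ also stays in the disc of radius $1/2$ during $[-\tau_j/2,\tau_j/2]$. Hence, for all large $j$,

$$w_j\ge w'_j:=\frac{2\pi\alpha(\xi_j-\xi_j')}{X_{\rho_j}+\delta\rho_j}.$$

The ergodic theorem gives $\xi_j/j\to0$, so $w'_j\to0$ and $\ln(1+w_j)\ge(1-o(1))w_j'$. Lemma 6.1 gives $\sum_j\xi'_j/\rho_j<\infty$. It is therefore enough to bound from below

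$$S_n:=\sum_{1\le j<n}\frac{2\pi\alpha\,\xi_j}{X_{\rho_j}+\delta\rho_j}.$$

Divide the indices into groups, the $i$th consisting of those $j$ for which $i\delta\le\ln\rho_j<(i+1)\delta$. By the ergodic theorem, the sum of $\xi_j$ over this group is

$$(\mathbf E^*\xi_0+o(1))\,\frac{2e^{i\delta}(e^\delta-1)}{\ln\lambda}.$$

The denominators in the group are at most $e^{(i+1)\delta}(\overline Y_i+\delta)$, where $\overline Y_i:=\max_{[i\delta,(i+1)\delta]}Y$. There are $(1+o(1))\delta^{-1}\ln n$ complete groups below $n$. Applying (6.1) and the ergodic theorem for $(\overline Y_i)$, we find

$$\liminf_{n\to\infty}\frac{S_n}{\ln n}\ge2\alpha\,\frac{\ln(\lambda/8)}{\ln\lambda}\cdot\frac{1-e^{-\delta}}\delta\cdot\mathbf E^*\frac1{\overline Y_0+\delta}.$$

As $\delta\to0$, the last expectation increases to $1/(2\alpha+2)$. $\square$

**7. Hausdorff measure of invariant sets and the loss of the trace.** We can now prove the results described at the start of the article. Fix a $\sigma$-field $\mathcal G\subseteq\mathcal I$, the main example being $\sigma(\Phi)$. Let $M_\tau:=\mathbf E[m_\tau\mid\mathcal G]$, defined as a random measure through a regular conditional distribution. Write $\mathcal H^\psi$ for the Hausdorff measure with measure function $\psi$. A random set $K$ is called $\mathcal G$-measurable if $\{(\omega,x):x\in K(\omega)\}$ belongs to the product of $\mathcal G$ and the Borel $\sigma$-field.

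THEOREM 7.1. *If $d=3$, let $\psi(r)=r^s$ with $0<s<2+c(\alpha)$. If $d=2$, let $\psi(r)=r^2(\ln r^{-1})^\beta$ with $\beta>1/(1+\alpha)$. Almost surely, $M_\tau(K)=0$ for every $\tau>0$ and every Borel set $K$ of $\sigma$-finite $\mathcal H^\psi$-measure. In particular, the loops almost surely spend zero time in any given $\mathcal G$-measurable set of $\sigma$-finite $\mathcal H^\psi$-measure.*

PROOF. For parameters $c',\delta>0$, define

$$(e_n,u_n,v_n):=\begin{cases}(r_n^2,\;r_n^{-\delta},\;r_n^{-c'}),&d=3,\\(nr_n^2,\;n^\delta,\;n^{c'}),&d=2.\end{cases}$$

By Propositions 4.1 and 6.2, we can choose $\lambda,c',\delta$ so that

$$e_nu_n/v_n=o(\psi(r_n)),\tag{7.1}$$

and so that, for every $k$ and $\Pi$-a.e. on $A_k$, we have $W_{k,n}\ge v_n$ for all large $n$.

For $N>k$, let $A_{k,N}$ be the part of $A_k$ on which $W_{k,n}\ge v_n$ for all $n\ge N$. Define

$$m'(Q):=\sum_{\gamma\in\mathcal L}\int_0^{T(\gamma)}\mathbf 1_Q(\gamma(u))\,\mathbf 1_{A_{k,N}}(\theta_u\gamma,\mathcal L\setminus\{\gamma\})\,du,\qquad M':=\mathbf E[m'\mid\mathcal G].$$

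By (2.3), $M'$ increases to $M_{2\tau_k}$ as $N\to\infty$. It thus suffices to prove the first claim for $M'$. Proposition 3.2 and (2.3) show that, for each Borel set $Q$ and each $n\ge N$, almost surely

$$v_nM'(Q)\le M_{2\tau_n}(Q).\tag{7.2}$$

Partition $\mathbb R^d$ into cubes of side $r_n$. For such a cube $Q$, (2.1) gives $\mathbf Em_{2\tau_n}(Q)\le Ce_n$. By (2.2), the $p$th cumulant of $m_{2\tau_n}(Q)$, for $p\geq2$, is at most

$$\alpha(p-1)!\Big(\iint_{Q^2}G_D^2\Big)^{p/2}\le C_pe_n^p .$$

Hence, by Jensen's inequality, $\mathbf EM_{2\tau_n}(Q)^p\le C_pe_n^p$ for every integer $p\ge1$.

Call $Q$ heavy if $M_{2\tau_n}(Q)>e_nu_n$. Since $M'\le M_{2\tau_n}$, the expected $M'$-measure of the union of the heavy cubes is at most $C_pr_n^{-d}e_nu_n^{1-p}$. This is summable in $n$ when $p$ is large. Consequently, almost surely, $M'$ is carried by the union over $N'$ of the sets

$$F_{N'}:=\{x:x\text{ lies in no heavy cube of any generation }n\ge N'\}.$$

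A set of diameter $r\in(r_{n+1},r_n]$ meets at most $3^d$ cubes of generation $n$. By (7.1) and (7.2), its intersection with $F_{N'}$ has $M'$-measure $o(\psi(r))$, uniformly as $r\to0$. Summing over covers gives $M'(K\cap F_{N'})=0$ whenever $\mathcal H^\psi(K)<\infty$, which proves the first claim.

For the second claim, note that $\mathbf Em_\tau(K)=\mathbf EM_\tau(K)$ when $K$ is $\mathcal G$-measurable. $\square$

Taking $K=D$ shows that $c(\alpha)\le1$, and so $c(\alpha)\to1$ as $\alpha\to\infty$. The last assertion of the theorem remains true if $K$ also depends on independent randomness. It thus applies to sets constructed from the planar free field, when the latter is built from the closed clusters at $\alpha=1/2$ and independent signs, as in [1].

COROLLARY 7.2. *Let $d\in\{2,3\}$ and $\alpha>0$. Suppose that $\mathcal L$ and $\mathcal L'$ are independent samples from the conditional law of the soup given $\mathcal G$, for example given $\Phi$. Almost surely,*

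$$\ell_\gamma(\Gamma(\mathcal L'))=0\qquad\forall\gamma\in\mathcal L .$$

*In particular, the two traces differ in every nonempty open subset of $D$, the soups have no cluster in common, and $\Phi$ does not determine the trace.*

PROOF. A Brownian path of finite duration has finite Hausdorff measure for the function $r^2\ln\ln r^{-1}$ if $d=3$ [4], and for $r^2\ln r^{-1}\ln\ln\ln r^{-1}$ if $d=2$ [16]. Hence $\Gamma(\mathcal L')$ is $\mathcal H^\psi$-null, with $s=2$ or $\beta=1$ respectively. Both values are allowed in Theorem 7.1. By conditional independence,

$$\mathbf E\,m_\tau(\mathcal L)(\Gamma(\mathcal L'))=\mathbf EM_\tau(\Gamma(\mathcal L'))=0$$

for every $\tau>0$. The remaining claims follow because every nonempty open subset of $D$ contains a loop of $\mathcal L$, as does every cluster of $\mathcal L$. $\square$

The trace is itself unchanged by splitting. This is compatible with the last result only because equality of traces cannot be expressed through a random variable.

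COROLLARY 7.3. *Let $d\in\{2,3\}$ and $\alpha>0$. There is no measurable map $\Psi$ into a standard Borel space such that, for all $\omega,\omega'$ in a set of $\mathbf P$-measure one,*

$$\Psi(\omega)=\Psi(\omega')\quad\Longleftrightarrow\quad\Gamma(\omega)=\Gamma(\omega').$$

*The same holds if the right-hand side is replaced by the statement that $\omega$ and $\omega'$ are related by finitely many splits and merges, with or without regard to orientation.*

PROOF. In each case $\Psi$ would be $\mathcal I$-measurable. Two conditionally independent samples given $\Psi$ have the same value of $\Psi$. They would therefore have the same trace, contradicting Corollary 7.2. $\square$

The restriction on the dimension is necessary. When $d\ge4$, the loops are simple and disjoint, so by Sierpiński's theorem they are the path components of the trace. The Hausdorff measure of arcs then returns their time parametrizations, as in [5], Lemma 5.1. Thus the trace determines the soup up to orientation.

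**8. Sharpness of the planar exponent.** To complete the article, we use the field to construct sets that carry the loops and are essentially as small as Theorem 7.1 permits. They consist of the points around which the circle averages behave as in (5.1).

THEOREM 8.1. *Let $d=2$ and $\beta<1/(1+\alpha)$. There are $\sigma(\Phi)$-measurable compact sets $K_N$, $N\ge2$, such that, almost surely, every loop spends all its time in $\bigcup_NK_N$, and the $r$-neighbourhood of each $K_N$ has area $o((\ln r^{-1})^{-\beta})$ as $r\to0$. In particular, $\bigcup_NK_N$ has zero Hausdorff measure for the function $r^2(\ln r^{-1})^\beta$.*

PROOF. By scaling, assume that $D$ has diameter less than one. Choose $\delta\in(0,1/4)$ with $\beta+6\delta<1/(1+\alpha)$. Let $D_N$ be the set of points of $D$ at distance at least $1/N$ from $\partial D$, and put

$$V_j(x):=2\pi\Phi(f_j(\cdot-x))+2\alpha j.$$

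Since $f_j=e^{2j}f_0(e^j\cdot)$, we have

$$|V_j(x)-V_j(y)|\le C\|\Phi\|_{H^{-2}}\,e^{4j}|x-y|.\tag{8.1}$$

Define $K_N$ to be the compact set of $x\in D_N$ such that

$$V_n(x)\ge n^{1-\delta},\qquad\sum_{j=N}^n\frac1{V_j(x)}\le\frac{(1+\delta)\ln n}{2\alpha+2}\qquad\forall n\ge N.$$

We first check that these sets carry the loops. The field of $\mathcal L\cup\{\gamma\}$ is the field of $\mathcal L$ plus $\ell_\gamma$. In the coupling of Lemma 2.3, the value of $V_j(\gamma(0))$ for this configuration is $H_j+O(1)$. The error comes from the difference between the centrings in the two domains, which has bounded density near the root. By Lemma 5.1, eventually $|H_j-X_s|\le j^{3/4}$ for all $s\in[j,j+1]$. It now follows from (5.1) that $\gamma(0)$ belongs to some $K_N$, $\Pi$-a.e. By (2.3), this is the first claim.

To estimate the areas, fix $N$ and put $n_0:=\lceil n^\delta\rceil$. Let $E_n$ be the set of $x\in D_{2N}$ for which

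$$V_j(x)\ge\tfrac12j^{1-\delta}\quad(n_0\le j\le n),\qquad\sum_{j=n_0}^n\frac1{V_j(x)}\le\frac{(1+2\delta)\ln n}{2\alpha+2}.$$

By (8.1), $E_n$ contains the $e^{-5n}$-neighbourhood of $K_N$ for all large $n$.

Fix $x\in D_{2N}$, and extend $\mathcal L$ to a soup in the disc $x+U\supseteq D$. The added loops make a nonnegative contribution to the occupation measure, with mean density bounded on $D_{4N}$. Hence $V_j(x)\le H^0_j+C$ for large $j$, uniformly in $x$. By Lemma 5.1 with $p$ large, outside an event of probability $O(n^{-1})$ we have

$$|H^0_j-X^0_s|\le j^{3/4}\qquad\forall j\ge n_0,\ s\in[j,j+1].$$

If this holds and $x\in E_n$, then $X^0_s\ge(1-o(1))V_j(x)$ for $n_0\le j\le n$ and $s\in[j,j+1]$. For large $n$, it follows that $X^0$ is positive on $[n_0,n]$ and

$$X^0_n\ge\tfrac14n^{1-\delta},\qquad\int_{n_0}^n\frac{ds}{X^0_s}\le\frac{(1+3\delta)\ln n}{2\alpha+2}.\tag{8.2}$$

The process $X^0$ has drift $2\alpha$. By Itô's formula,

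$$X^0_t\exp\Big(-2\alpha\int_{n_0}^t\frac{ds}{X^0_s}\Big),\qquad t\ge n_0,$$

stopped when it reaches zero, is a nonnegative supermartingale with initial mean $2\alpha n_0$. Under (8.2), its value at time $n$ is at least $\frac14n^{1/(1+\alpha)-4\delta}$. Markov's inequality therefore gives

$$\mathbf P(x\in E_n)\le Cn^{5\delta-1/(1+\alpha)} .$$

Integrate over $x$ and apply the Borel–Cantelli lemma along powers of two. Almost surely, the area of $E_n$ is at most $n^{6\delta-1/(1+\alpha)}$ for all large $n$ of this form. Given small $r$, take the largest such $n$ with $r\le e^{-5n}$. Then $n$ is comparable to $\ln r^{-1}$, and the area bound follows.

Finally, a set whose $r$-neighbourhood has area $A$ can be covered by $Cr^{-2}A$ discs of radius $2r$. This proves the statement about Hausdorff measure. $\square$

## REFERENCES

[1] ARU, J., LUPU, T. and SEPÚLVEDA, A. (2023). Excursion decomposition of the 2D continuum Gaussian free field. arXiv:2304.03150.

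[2] CAI, Z. and DING, J. (2026). Scaling limit of critical loop soup clusters in three, four, and five dimensions. arXiv:2609.08702.

[3] CHEN, X. (2010). *Random Walk Intersections: Large Deviations and Related Topics*. Amer. Math. Soc.

[4] CIESIELSKI, Z. and TAYLOR, S. J. (1962). First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path. *Trans. Amer. Math. Soc.* **103** 434–450.

[5] CROYDON, D. A. (2009). Hausdorff measure of arcs and Brownian motion on Brownian spatial trees. *Ann. Probab.* **37** 946–978.

[6] GEMAN, D., HOROWITZ, J. and ROSEN, J. (1984). A local time analysis of intersections of Brownian paths in the plane. *Ann. Probab.* **12** 86–107.

[7] JEGO, A., LUPU, T. and QIAN, W. (2023). Crossing exponent in the Brownian loop soup. arXiv:2303.03782.

[8] JEGO, A., LUPU, T. and QIAN, W. (2023). Conformally invariant fields out of Brownian loop soups. arXiv:2307.10740.

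[9] LAWLER, G. F. and WERNER, W. (2004). The Brownian loop soup. *Probab. Theory Related Fields* **128** 565–588.

[10] LE JAN, Y. (2011). *Markov Paths, Loops and Fields*. Lecture Notes in Math. **2026**. Springer.

[11] LE JAN, Y. (2022). Connections and loops intertwinning. arXiv:2209.01218.

[12] LEHMKUEHLER, M., QIAN, W. and WERNER, W. (2024). Parity questions in critical planar Brownian loop-soups (or "where did the free planar bosons go?"). arXiv:2403.07830.

[13] LUPU, T. (2018). Poisson ensembles of loops of one-dimensional diffusions. *Mém. Soc. Math. Fr.* **158**.

[14] QIAN, W. and WERNER, W. (2019). Decomposition of Brownian loop-soup clusters. *J. Eur. Math. Soc.* **21** 3225–3253.

[15] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

[16] TAYLOR, S. J. (1964). The exact Hausdorff measure of the sample path for planar Brownian motion. *Proc. Cambridge Philos. Soc.* **60** 253–258.

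[17] WERNER, W. (2015). On the spatial Markov property of soups of unoriented and oriented loops. arXiv:1508.03696.

[18] WERNER, W. (2020). On clusters of Brownian loops in $d$ dimensions. arXiv:2002.11487.

[19] WERNER, W. (2025). A switching identity for cable-graph loop soups and Gaussian free fields. arXiv:2502.06754.

[20] WERNER, W. and POWELL, E. (2020). Lecture notes on the Gaussian free field. arXiv:2004.04720.
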